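\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand\D{\mathcal D}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-rectifiable Delone sets in $SOL$ without quasi-isometric rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

We give a short and elementary proof of the theorem of Dymarz and Navas that every lattice in $SOL$ has a coarsely dense subset to which it is not biLipschitz equivalent. No classification of quasi-isometries is used. The same argument covers their higher rank groups, under weaker hypotheses, and the solvable Baumslag-Solitar groups.

\section*{Introduction}

A subset of a metric space is a \emph{Delone set} if the distances between its points are bounded away from zero and some bounded neighborhood of it is the whole space. In a finitely generated group $\Gamma$ with a word metric, only the second condition matters. A Delone set $\D\subset\Gamma$ is \emph{non-rectifiable} if there is no biLipschitz bijection between $\Gamma$ and $\D$.

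There are no such sets in $\Z$, and by a theorem of Whyte \cite{W} there are none in a non-amenable group. They do exist in $\Z^d$ for $d\geq2$, by the work of Burago-Kleiner \cite{BK} and McMullen \cite{M}; see \cite{CN} for a discrete treatment and \cite{SS} for a survey. Dymarz and Navas \cite{DN} therefore asked:

\vspace{0.1cm}
\noindent{\bf Question.} Is there a non-rectifiable Delone set in every finitely generated amenable group that is not virtually cyclic?
\vspace{0.1cm}

Subgroups of finite index provide examples in lamplighter groups \cite{D} and in certain nilpotent groups \cite{B}; for nilpotent Lie groups see also \cite{DKLL}. In \cite{DN} the answer is shown to be positive for lattices in $SOL$, for lattices in some higher rank analogues of $SOL$, and for the groups $BS(1,m)$. That proof starts from the description of all quasi-isometries of these groups, due to Eskin-Fisher-Whyte \cite{EFW}, Peng \cite{P} and Farb-Mosher \cite{FM}. For each family it then builds a hierarchy of tiles and iterates a stretching estimate of Burago-Kleiner type.

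The proof given here needs no rigidity theorem, no tiling and no iteration. Our set $\D$ is a sparse net together with a sequence of completely filled F\o lner sets. Consider a function $u$ that is constant on one of the filled sets and drops to zero around it. It varies only where $\D$ is sparse. The main point is that a $K$-biLipschitz bijection $f:\Gamma\to\D$ increases the average large-scale slope of $u$ by at most a factor that \emph{does not depend on $K$}. So if the net is sparse enough, then $u\circ f$ varies too little for a group of exponential growth.

The tools are classical, and we prove them in the form in which they are needed. Lemma \ref{folner} provides F\o lner couples in the sense of Coulhon-Grigor'yan-Pittet \cite{CGP}. Lemma \ref{walk} adapts the switch-walk-switch argument for random walks on lamplighter and other solvable groups \cite{V,PS}; compare the remark in \cite{BHM} that the Green metric of a lamplighter group is equivalent to its word metric. Lemma \ref{approx} uses a discrete form of Moser's estimate for the logarithm of a positive superharmonic function \cite{Mo}. The last step is the averaging argument of Coulhon and Saloff-Coste \cite{CS}. The general principle that volume limits the stretching of a quasi-isometry is also present in \cite{EFW} and in the recent preprint \cite{O}. The only results that we quote in the proofs are two textbook facts about lattices, stated at the start of Section \ref{sol:sec}.

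\subsection*{Outline} Section \ref{sol:sec} deals with $SOL$ and contains the whole argument. It depends on the group only through the four elementary properties in Lemma \ref{coord}. Sections \ref{hr:sec} and \ref{bs:sec} check these properties for the other two families. We obtain:

{\bf Theorem \ref{sol:thm}} \emph{Every lattice $\Gamma\subset SOL$ has a non-rectifiable Delone subset.}

{\bf Theorem \ref{hr:thm}} \emph{Let $n\geq1$, and let $\R^n$ act diagonally on $\R^d$ with roots that are nonzero and span $(\R^n)^*$. Then every lattice in $\R^d\rtimes\R^n$ has a non-rectifiable Delone subset.}

(This includes the boundary one-dimensional, even-scaling groups of \cite{DN}. Neither of these two conditions is needed.)

{\bf Theorem \ref{bs:thm}} \emph{For every $m\geq2$, the group $BS(1,m)$ has a non-rectifiable Delone subset.}

\section{Delone sets in $SOL$}\label{sol:sec}

We write $SOL$ as $\R^d\rtimes_\phi\R^n$, with product
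$$(x,t)(x',t')=(x+\phi(t)x',\,t+t'),\qquad \phi(t)=\diag\big(e^{\alpha_1(t)},\dots,e^{\alpha_d(t)}\big).$$
Here $d=2$, $n=1$, and the \emph{roots} are $\alpha_1(t)=t$ and $\alpha_2(t)=-t$. The general notation is kept for the sake of the later sections. We call $t$ the \emph{height} of $(x,t)$, and we put
$$\|x\|:=\max_i|x_i|,\qquad \|t\|:=\max_i|\alpha_i(t)|.$$

Fix a lattice $\Gamma$. We use the following two facts.
\begin{itemize}
\item (Mostow; see \cite[Chapter III]{R}.) A lattice in a connected, simply connected solvable Lie group is cocompact, and its intersection with the nilradical is a lattice in the nilradical. In our case the nilradical is $\R^d$.
\item (\v{S}varc-Milnor.) A cocompact lattice in a connected Lie group is finitely generated, and its word metrics are biLipschitz equivalent to the restriction of any left-invariant Riemannian distance.
\end{itemize}
In particular we may work with any word metric on $\Gamma$. We denote word length by $\ell$.

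\begin{lemma}\label{coord} The following hold.
\begin{enumerate}[(a)]
\item $\|x+x'\|\leq\|x\|+\|x'\|$ and $\|\phi(t)x\|\leq e^{\|t\|}\|x\|$.
\item $\Gamma$ contains an element $a=(\xi,0)$ with $\xi_i\neq0$ for all $i$.
\item There is $\kappa\geq1$ such that, for all sufficiently large $H$ and $X$, the size of
$$\Omega(H,X):=\{(x,t)\in\Gamma \mid \|t\|\leq H,\ \|x\|\leq X\}$$
lies between two fixed positive multiples of $H^nX^\kappa$.
\item $\ell(x,t)=O\big(1+\|t\|+\log(1+\|x\|)\big)$ for $(x,t)\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear, and (b) holds because $\Lambda:=\Gamma\cap\R^d$ is a lattice in $\R^d$. The elements of $\Gamma$ of a given height form a coset of $\Lambda$, which contains an element with $\|x\|=O(1)$. Since $\Gamma$ is discrete and cocompact, the heights therefore form a lattice in $\R^n$. This gives (c) with $\kappa=d$.

For (d), let $e_1,\dots,e_d$ be the standard basis and fix $h_i\in\R^n$ with $\alpha_i(h_i)=1$. The element $(x,t)$ is the product of the $(x_ie_i,0)$ and $(0,t)$. If $|x_i|>1$, then $(x_ie_i,0)$ is the conjugate of $(\pm e_i,0)$ by $(0,h_i\log|x_i|)$. This proves the bound for the Riemannian distance, hence for $\ell$.
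\end{proof}

Let $\sigma$ be the uniform probability on a finite symmetric generating set, let $\nu$ be the uniform probability on $\{a^{-1},1,a\}$, and put $\mu:=\nu*\sigma*\nu$. This measure is symmetric and its support generates $\Gamma$. From now on we take this support as our generating set, and $\dist(p,q):=\ell(p^{-1}q)$. We write $B(r)$ for the closed ball of radius $r$ about the identity, $N_r(S)=S\,B(r)$ for the $r$-neighborhood of a set $S$, and $\partial S$ for the set of points of $S$ that have a neighbor outside $S$.

Suppose that $(x,t)=g_1\cdots g_k$ is a product of $k\geq1$ generators, and that the heights of the partial products $g_1\cdots g_{j-1}$, $1\leq j\leq k$, have norm at most $H$. Then (a) gives
\begin{equation}\label{word}
\|t\|\leq H+O(1),\qquad \|x\|=O(ke^H).
\end{equation}

\subsection{F\o lner sets}

\begin{lemma}\label{folner}
There is an integer $A\geq1$ with the following property. For every integer $r\geq1$ we have $|B(r)|\geq e^{r/A}$, and there is a nonempty finite set $F_r\subset\Gamma$ with
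$$|N_r(F_r)|\leq A|F_r|\qquad\text{and}\qquad|N_r(F_r)|\leq e^{Ar}.$$
\end{lemma}

\begin{proof}
Exponential growth follows from (c) and (d), on fixing $H$ and letting $X\to\infty$. By (\ref{word}), if $b$ is a large constant then $B(r)\subset\Omega(br,e^{br})$ for all $r\geq1$. Put $F_r:=\Omega(br,e^{2br})$. By (a) we have $N_r(F_r)\subset\Omega(2br,2e^{2br})$, and both inequalities follow from (c).
\end{proof}

The same inequalities hold for every left translate of $F_r$, and the lemma remains true if $A$ is increased.

\subsection{The Delone set}\label{set:sec}
Let $M$ be a positive integer, to be chosen later. Let $Y$ be a maximal subset of $\Gamma$ whose points are at mutual distances greater than $2M$. For each integer $R\geq1$ choose a left translate $E_R$ of $F_{4R}$, in such a way that the sets $N_{4R}(E_R)$ are pairwise disjoint. This can be done one set at a time, because the sets are finite and $\Gamma$ is infinite. Define
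$$\D_M:=Y\cup\bigcup_{R\geq1}E_R.$$
By maximality $N_{2M}(Y)=\Gamma$, so $\D_M$ is a Delone set.

\subsection{Random walks}

\begin{lemma}\label{walk}
There is $\theta>0$ such that $\mu^{*k}(\gamma)\leq3(k+1)e^{-\theta\ell(\gamma)}$ for all $k\geq0$ and $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We may assume $k\geq1$. Then $\mu^{*k}$ is the law of
$$Z=(a^{\epsilon_1}s_1a^{\epsilon'_1})\cdots(a^{\epsilon_k}s_ka^{\epsilon'_k}),$$
where the $s_j$ have law $\sigma$, the $\epsilon_j$ and $\epsilon_j'$ are uniform in $\{-1,0,1\}$, and all are independent. Condition on the $s_j$ and the $\epsilon'_j$. It suffices to bound the conditional probability that $Z=\gamma$, and we may assume that it is positive. Let $t_j$ be the height of $s_1\cdots s_{j-1}$, and let $H:=\max_{j\leq k}\|t_j\|$. By (\ref{word}) and (d) there is a constant $C$ with
$$\ell(\gamma)\leq C(1+H+\log k).$$

Choose $i$ with $\max_j|\alpha_i(t_j)|=H$. The coordinate $x_i$ of $Z$ equals a constant plus
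$$\xi_i\sum_{j=1}^k\epsilon_je^{\alpha_i(t_j)}.$$
The sequence $\alpha_i(t_j)$ starts at $0$, has bounded steps and reaches $\pm H$. Hence there is a set $I$ of at least $cH$ indices at which its values are pairwise at least $\log3$ apart, where $c\in(0,1]$ is a constant. Once the other $\epsilon_j$ are fixed, different choices of $(\epsilon_j)_{j\in I}$ give different sums, because the largest term at which they differ outweighs all the smaller ones. So the conditional probability is at most
$$3^{-|I|}\leq e^{-cH}\leq (ek)^c\,e^{-c\ell(\gamma)/C}\leq 3k\,e^{-c\ell(\gamma)/C}.\qedhere$$
\end{proof}

We deduce that on a F\o lner set $S$, a Lipschitz function differs by $O(\log|S|)$ from a function whose average gradient is small.

\begin{lemma}\label{approx}
If $A$ is large enough, then for every $1$-Lipschitz function $u:\Gamma\to\R$ and every finite set $S\subset\Gamma$ with $|S|\geq2$ there is a function $w:S\to\R$ such that
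$$\max_S|w-u|\leq A\log|S|\qquad\text{and}\qquad\sum_{\substack{p,q\in S\\ \dist(p,q)=1}}|w(p)-w(q)|\leq A\sqrt{|S|\,|\partial S|}.$$
\end{lemma}

\begin{proof}
Let $P\psi(p):=\sum_q\mu(p^{-1}q)\psi(q)$ and $z:=|S|/(|S|+1)$. Define
$$U:=\sum_{k\geq0}z^kP^k\big(\mathbf 1_Se^{\theta u}\big),\qquad w:=\theta^{-1}\log U.$$
Since $u(q)\leq u(p)+\ell(p^{-1}q)$, Lemma \ref{walk} shows that for $p\in S$,
$$1\leq e^{-\theta u(p)}U(p)\leq3|S|\sum_{k\geq0}(k+1)z^k=3|S|(|S|+1)^2.$$
This gives the first inequality. Next, $zPU\leq U$, so
$$\sum_{p,q\in S}\mu(p^{-1}q)\frac{U(q)}{U(p)}\leq\frac{|S|}{z}=|S|+1,\qquad\text{whereas}\qquad\sum_{p,q\in S}\mu(p^{-1}q)\geq|S|-|\partial S|.$$
Subtracting, and using the symmetry of $\mu$, we get
$$\sum_{p,q\in S}\mu(p^{-1}q)\Big(\cosh\big(\theta w(p)-\theta w(q)\big)-1\Big)\leq|\partial S|+1\leq2|\partial S|.$$
As $\cosh y-1\geq y^2/2$, the sum of $(w(p)-w(q))^2$ over adjacent pairs in $S$ is $O(|\partial S|)$. There are $O(|S|)$ such pairs, so the second inequality follows from Cauchy-Schwarz.
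\end{proof}

We now fix an integer $A$ for which Lemmas \ref{folner} and \ref{approx} hold. It depends only on $\Gamma$ and $\mu$.

\subsection{Key lemma}
The trivial bound for the average below is $KL$. The lemma replaces $K$ by a constant that depends on neither $f$ nor $\D$.

\begin{lemma}\label{key}
Let $\D\subset\Gamma$ be a Delone set and $f:\Gamma\to\D$ a $K$-biLipschitz bijection. There is an integer $L\geq1$ such that
$$\frac1{|F|}\sum_{p\in F}\big|u(f(p\gamma))-u(f(p))\big|\leq5A^2L$$
for every left translate $F$ of $F_{2L}$, every $\gamma\in B(L)$ and every $1$-Lipschitz $u:\Gamma\to\R$.
\end{lemma}

\begin{proof}
After increasing $K$, we may assume that it is an integer and that $N_K(\D)=\Gamma$. Let $L$ be large. Below, $C$ stands for constants that depend only on $\Gamma$, $\mu$ and $K$.

We first thicken the image of $F$ to a F\o lner set. Put $S_j:=N_j\big(f(N_L(F))\big)$ and $J:=\lfloor L/K\rfloor-K$. Each point of $S_J$ is within distance $K$ of some $f(y)$. This point $f(y)$ is within distance $L/K$ of $f(N_L(F))$, so $y\in N_{2L}(F)$. Hence
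$$|S_J|\leq|B(K)|\,|N_{2L}(F)|\leq C|F|.$$
The sets $\partial S_j\subset S_j\setminus S_{j-1}$ are disjoint, so one of the sets $S=S_j$ with $K\leq j\leq J$ satisfies $|\partial S|\leq C|F|/L$. Since $|S|\leq C|F|\leq Ce^{2AL}$, Lemma \ref{approx} provides $w:S\to\R$ with
\begin{equation}\label{w}
\max_S|w-u|\leq2A^2L+C,\qquad\sum_{\substack{p,q\in S\\ \dist(p,q)=1}}|w(p)-w(q)|\leq\frac{C|F|}{\sqrt L}.
\end{equation}

Let $1=\gamma_0,\gamma_1,\dots,\gamma_l=\gamma$ be a path with $l\leq L$. For $p\in F$ and $1\leq i\leq l$, join $f(p\gamma_{i-1})$ to $f(p\gamma_i)$ by a geodesic. It starts in $f(N_L(F))$ and has length at most $K$, so it lies in $S$. For fixed $i$ these geodesics have distinct starting points, so at most $|B(K)|$ of them use any given edge. Summing over $i$, the second inequality in (\ref{w}) yields
$$\frac1{|F|}\sum_{p\in F}\big|w(f(p\gamma))-w(f(p))\big|\leq C\sqrt L.$$
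By the first inequality in (\ref{w}), the same average for $u$ is at most $4A^2L+C\sqrt L$. This is at most $5A^2L$ once $L$ is large enough.
\end{proof}

\subsection{No $K$-biLipschitz maps}

\begin{theorem}\label{sol:thm}
Every lattice $\Gamma\subset SOL$ has a non-rectifiable Delone subset.
\end{theorem}

\begin{proof}
We show that the set $\D_M$ of Section \ref{set:sec} is non-rectifiable when $M>50A^5$. Suppose that $f:\Gamma\to\D_M$ is a $K$-biLipschitz bijection, and take $L$ from Lemma \ref{key}. Let $R\geq M$ be a multiple of $L$ so large that $N_L(F_{2L})\subset B(R/K)$. Put $E:=E_R$ and $r:=5A^2R$. The function
$$u(p):=\min\big\{R,\ \max\{0,\,2R-\dist(p,E)\}\big\}$$
is $1$-Lipschitz, equals $R$ on $N_R(E)$, and vanishes outside $N_{2R}(E)$. Let
$$v:=u\circ f,\qquad\Delta(\gamma):=\sum_{p\in\Gamma}|v(p\gamma)-v(p)|.$$
By the triangle inequality, $\Delta(\gamma\gamma')\leq\Delta(\gamma)+\Delta(\gamma')$. We estimate the maximum of $\Delta$ on $B(r)$ in two ways.

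{\bf Upper bound.} Let $\gamma\in B(L)$. Each $p$ lies in $qF_{2L}$ for exactly $|F_{2L}|$ elements $q$, so
$$\Delta(\gamma)=\sum_{q\in\Gamma}\ \frac1{|F_{2L}|}\sum_{p\in qF_{2L}}|v(p\gamma)-v(p)|.$$
By Lemma \ref{key}, the term of index $q$ is at most $5A^2L$. By the choice of $R$, it involves only values of $u$ within distance $R$ of $f(q)$. It therefore vanishes unless $f(q)\in N_{3R}(E)\setminus E$. The points of $\D_M$ in this region all belong to $Y$. The balls of radius $M$ about them are disjoint, lie in $N_{4R}(E)$, and have at least $M$ points each. So there are at most $A|E|/M$ nonzero terms, and $\Delta(\gamma)\leq5A^3L|E|/M$. Every element of $B(r)$ is a product of $r/L$ elements of $B(L)$, hence
$$\max_{B(r)}\Delta\leq\frac{25A^5}{M}\,R|E|.$$

{\bf Lower bound.} The support of $v$ has at most $|N_{4R}(E)|\leq e^{4AR}$ points, while $|B(r)|\geq e^{5AR}\geq2e^{4AR}$. Thus for each of the $|E|$ points $p\in f^{-1}(E)$ we have $v(p)=R$, and $v(p\gamma)=0$ for at least half of the $\gamma\in B(r)$. Averaging over $\gamma$ gives
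$$\max_{B(r)}\Delta\geq\frac12\,R|E|.$$

Together the two bounds give $M\leq50A^5$, a contradiction.
\end{proof}

\section{Higher rank analogues of $SOL$}\label{hr:sec}

Now let $d,n\geq1$ be arbitrary, and define $\R^d\rtimes_\phi\R^n$ as in Section \ref{sol:sec} by linear forms $\alpha_1,\dots,\alpha_d$ on $\R^n$. The groups of \cite{DN} have $d=n+1$, $\alpha_i(t)=a_it_i$ with $a_i\neq0$ for $i\leq n$, and $\alpha_{n+1}=-(\alpha_1+\cdots+\alpha_n)$, so they satisfy the hypothesis below.

\begin{theorem}\label{hr:thm}
If the roots $\alpha_1,\dots,\alpha_d$ are nonzero and span $(\R^n)^*$, then every lattice in $\R^d\rtimes_\phi\R^n$ has a non-rectifiable Delone subset.
\end{theorem}

\begin{proof}
Since the roots span, $\|t\|$ is a norm and $\phi(t)$ is unipotent only for $t=0$. In particular the nilradical is $\R^d$. Since the roots are nonzero, there are vectors $h_i$ with $\alpha_i(h_i)=1$. Nothing else about $SOL$ was used in Section \ref{sol:sec}.
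\end{proof}

Roots may be repeated. For instance, the theorem applies to $\Z^4\rtimes\Z$, where the generator acts by two diagonal copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. This gives examples whose boundaries are not one-dimensional, as asked for in the final remark of \cite{DN}.

\section{Solvable Baumslag-Solitar groups}\label{bs:sec}

Let $m\geq2$, as is implicit in \cite{DN}. (The group $BS(1,1)=\Z^2$ is the subject of \cite{BK,M}.) We identify $BS(1,m)=\langle\tau,a\mid\tau a\tau^{-1}=a^m\rangle$ with the subgroup
$$\Gamma=\Z[1/m]\rtimes\Z\subset\R\rtimes_\phi\R,\qquad\alpha_1(t)=t\log m,$$
by setting $a=(1,0)$ and $\tau=(0,1)$. This subgroup is not discrete, so we change the meaning of $\|x\|$ to take denominators into account. Put $\|0\|:=0$, and for nonzero $x\in\Z[1/m]$ put
$$\|x\|:=\max\{|x|,m^j\},$$
where $j\geq0$ is the least integer with $m^jx\in\Z$. We keep $\|t\|=|t|\log m$.

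\begin{lemma}\label{bs:coord}
With this definition, and with $x,x'\in\Z[1/m]$ and $t\in\Z$, Lemma \ref{coord} holds for $BS(1,m)$.
\end{lemma}

\begin{proof}
The denominator $m^j$ of a sum is at most the larger of the two denominators. Multiplication by $m^t$ increases the absolute value and the denominator by a factor of at most $m^{|t|}$. This proves (a), and (b) is clear. If $m^j\leq X<m^{j+1}$ with $j\geq0$, the elements with $\|x\|\leq X$ are the integer multiples of $m^{-j}$ in $[-X,X]$. This proves (c) with $\kappa=2$.

For (d) we may assume $x\neq0$. Write $x=m^{-j}y$ with $y\in\Z$, $1\leq m^j\leq\|x\|$ and $|y|\leq\|x\|^2$. Then $(x,t)=\tau^{-j}a^y\tau^{j+t}$. Expanding $|y|$ in base $m$ and using $a^{mk+c}=\tau a^k\tau^{-1}a^c$ repeatedly, we get $\ell(a^y)=O(1+\log|y|)$.
\end{proof}

\begin{theorem}\label{bs:thm}
For every $m\geq2$, the group $BS(1,m)$ has a non-rectifiable Delone subset.
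\end{theorem}

\begin{proof}
After Lemma \ref{coord}, Section \ref{sol:sec} uses only the formula for the product and properties (a)--(d). By Lemma \ref{bs:coord} it applies unchanged.
\end{proof}

{\bf Remark.} The argument works in any finitely generated group that satisfies Lemma \ref{folner} and satisfies Lemma \ref{walk} for some symmetric probability $\mu$ with finite generating support. It does not settle the Question in general.

{\bf Remark.} If one is willing to quote \cite{EFW}, as is done in \cite{DN}, then the case of $SOL$ takes a single paragraph. The lattice $\Gamma$ is a union of \emph{levels}, the cosets of $\Gamma\cap\R^2$, whose heights form a group $t_0\Z$ with $t_0>0$. Let $\D$ be obtained by deleting every second level of negative height. By \cite{EFW}, a biLipschitz bijection $\D\to\Gamma$, composed with a suitable isometry of $SOL$, is at bounded distance from a map $(f_1(x_1),f_2(x_2),t)$, where $f_1,f_2$ are biLipschitz homeomorphisms of $\R$. The isometry changes neither the spacing nor the planar density of the levels. The map $f_1\times f_2$ takes the square $[-X,X]^2$ to a rectangle with sides comparable to $X$, and along some sequence $X\to\infty$ the area of the rectangle divided by that of the square has a limit $\lambda$. Given a bounded interval $I$, count the points of $\D$ in $[-X,X]^2\times I$ and count their images. The vertical sides contribute an error $O_I(X)$, and the top and bottom contribute a bounded number of levels. Dividing by the area of the square and passing to the limit, we find that $\D$ has $\lambda|I|/t_0+O(1)$ levels in $I$, uniformly in $I$. Long intervals of positive heights give $\lambda=1$, and long intervals of negative heights give $\lambda=1/2$. So $\D$ is non-rectifiable.

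\end{document}
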